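\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sP}{\#\mathrm{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}

\title{Average genus and genus polynomial of a graph -- Hardness of exact evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the genus of a uniformly random cellular embedding of a given graph. Its smallest value is NP-hard to compute (Thomassen, 1989), while its largest value can be found in polynomial time (Furst, Gross, McGeoch, 1988). We settle the complexity of its mean: computing the average genus is $\sP$-hard, even for $3$-connected planar cubic graphs. We also classify all rational evaluations of the genus polynomial of Gross and Furst. The points $0$ and $1$ are easy and every other point is $\sP$-hard. The proofs use an expansion of the face generating function over bridgeless subgraphs, in which chains of digons act as edge weights. We further show that counting the embeddings of maximum genus and counting the unicellular embeddings are $\sP$-complete, and we obtain similar results for locally orientable surfaces.
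\end{abstract}

\section{Introduction}
\subsection{Basic notations}
Graphs are finite and may have parallel edges. For a graph $G$ with $n$ vertices, $m$ edges and $c$ connected components, $\beta=m-n+c$ is the cycle rank. A graph is {\bf cubic} (resp.\ {\bf subcubic}) if all its degrees are equal to $3$ (resp.\ at most $3$). A $3$-edge-connected cubic graph with at least four vertices is simple and $3$-connected. Hardness always refers to polynomial time Turing reductions, and rational outputs are required exactly.

\subsection{Embedding polynomials}
A {\bf rotation system} of $G$ is a choice of a cyclic order of the half edges at each vertex. A {\bf scheme} is a rotation system together with a set of {\bf twisted} edges. Replacing the vertices by discs and the edges by bands, twisted or not, gives a surface whose $f$ boundary components are the {\bf faces}. An isolated vertex has one face. The {\bf Euler genus} is
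$$\ep=\beta+c-f,\qquad 0\le \ep\le\beta .$$
When no edge is twisted, $\ep=2\gamma$, where $\gamma$ is the {\bf genus}. Rotation systems encode the cellular embeddings of $G$ in oriented surfaces, and schemes encode those in locally orientable surfaces \cite{MT}. An embedding is {\bf unicellular} if $f=1$.

The {\bf genus polynomial} and the {\bf Euler genus polynomial} are
$$\Gamma_G(x)=\sum_{\text{rotation systems}}x^{\gamma},\qquad \mathcal{E}_G(y)=\sum_{\text{schemes}}y^{\ep}.$$
The {\bf average genus} is $\Gamma_G'(1)/\Gamma_G(1)$ and the {\bf average Euler genus} is $\mathcal{E}_G'(1)/\mathcal{E}_G(1)$.

\subsection{Main results}
Sampling rotation systems estimates the average genus within any inverse polynomial additive error. The exact value behaves very differently.

\begin{theorem}\label{thm:avg}
Computing the average genus is $\sP$-hard, even for $3$-connected planar cubic graphs.
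\end{theorem}

The same construction gives a dichotomy for the genus polynomial.

\begin{theorem}\label{thm:dich}
Fix a rational number $x$. If $x\in\{0,1\}$, then $\Gamma_G(x)$ is computable in polynomial time. Otherwise computing $\Gamma_G(x)$ is $\sP$-hard, even for $3$-connected cubic graphs. If moreover $x\notin\{1/2,1/6\}$, these graphs can be taken planar.
\end{theorem}

One embedding of maximum genus can be constructed in polynomial time \cite{FGM}. Counting them is hard.

\begin{theorem}\label{thm:max}
Counting the rotation systems of maximum genus is $\sP$-complete, both for planar subcubic graphs and for $3$-connected cubic graphs. Counting the unicellular rotation systems is $\sP$-complete for $3$-connected cubic graphs.
\end{theorem}

\noindent For locally orientable surfaces we find:

\begin{theorem}\label{thm:loc}
Computing the average Euler genus is $\sP$-hard for planar subcubic graphs. The value $\mathcal{E}_G(y)$ is computable in polynomial time for $y\in\{0,1,-1/2\}$. For every other fixed rational $y\neq-1$, computing it is $\sP$-hard for planar subcubic graphs.
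\end{theorem}

We do not decide the point $y=-1$ of Theorem \ref{thm:loc}, nor whether the two exceptions in the last sentence of Theorem \ref{thm:dich} are necessary.

\subsection{Hard counting problems}
Let $P$ be a connected graph with $n$ vertices. For a set $A$ of edges, let $c(A)$ be the number of components of the spanning subgraph with edge set $A$. The Tutte polynomial is
$$T_P(u,v)=\sum_{A}(u-1)^{c(A)-1}(v-1)^{|A|-n+c(A)}.$$
Thus $T_P(2,1)$ counts the acyclic edge sets of $P$, and
\begin{equation}\label{eq:tutte}
q\,T_P(q+1,2)=\sum_A q^{c(A)} .
\end{equation}
Our reductions start from three known results.

\begin{theorem}[\cite{LOT}]\label{thm:ham}
Counting Hamiltonian cycles in planar subcubic graphs is $\sP$-hard.
\end{theorem}

\begin{theorem}[\cite{DL}]\label{thm:pm}
Counting perfect matchings in bipartite cubic graphs is $\sP$-hard.
\end{theorem}

\begin{theorem}[\cite{Ve}]\label{thm:vert}
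Let $(u,v)$ be a rational point other than $(1,1)$ and $(-1,-1)$, with $(u-1)(v-1)\notin\{1,2\}$. Computing $T_P(u,v)$ for planar graphs $P$ is $\sP$-hard.
\end{theorem}

\noindent In each case we may assume that the input is connected.

\subsection{Computation of genus distributions}
Gross and Furst \cite{GF} introduced the genus distribution as a graph invariant, and Chen, Gross and Rieper \cite{CGR1} studied its locally orientable version. The possible values of the average genus were investigated by Gross, Klein and Rieper \cite{GKR} and by Chen and Gross \cite{CG}. Chen \cite{Ch} gave a linear time isomorphism test for graphs of bounded average genus. General estimates are due to Chen, Gross and Rieper \cite{CGR2} and to Campion Loth and Mohar \cite{CM}. Recently Ulrigg \cite{Ul} studied the genus polynomial of cubic graphs and wrote their expected number of faces as a sum over closed walks.

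Exact computations concern restricted classes. Gross, Robbins and Tucker \cite{GRT} treated bouquets by means of a formula of Jackson for products of permutations. Stahl \cite{St} developed transfer matrices for linear families of graphs, and Gross \cite{Gr} gave a polynomial time algorithm when both the treewidth and the degree are bounded.

For general graphs, Thomassen proved that the minimum genus is NP-hard, even in the cubic case \cite{Th1,Th2}. Computing the whole of $\Gamma_G$ is therefore NP-hard, but this says nothing about its mean, its top coefficient or its value at a fixed point. To our knowledge the complexity of these three quantities was open. Whistler \cite{Wh} recently obtained a $\sP$-completeness result for the unicellular spanning subgraphs of a ribbon graph. There the embedding is given and the subgraph varies, whereas we fix the graph and vary the embedding.

Our proofs follow the interpolation method of Valiant \cite{Va}, in the form used by Jaeger, Vertigan and Welsh \cite{JVW} for the Tutte polynomial and by Vadhan \cite{Vad} for recursively defined gadgets. Subdividing an edge has no effect on $\Gamma_G$, so the usual stretching of edges is not available. We replace it by the insertion of digons. Applied to a cycle, this operation gives the necklaces considered in \cite{GKR}.

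\section{Combinatorial formulation}
\subsection{The face generating function}
We treat two models together. In the {\bf orientable model}, $\mathbb{E}$ denotes the mean over the rotation systems of $G$. In the {\bf locally orientable model}, it denotes the mean over the schemes. Set
$$\Phi_G(N)=\mathbb{E}\,N^{f},\qquad Z_G(N)=N^{m-n}\,\Phi_G(N)=\mathbb{E}\,N^{2\beta-\ep}.$$
Both are polynomials in $N$. In the two models respectively,
\begin{equation}\label{eq:dict}
Z_G(N)=N^{2\beta}\,\frac{\Gamma_G(N^{-2})}{\Gamma_G(1)}
\qquad\text{and}\qquad
Z_G(N)=N^{2\beta}\,\frac{\mathcal{E}_G(N^{-1})}{\mathcal{E}_G(1)} .
\end{equation}
Here $\Gamma_G(1)$ is the product of $(\deg v-1)!$ over the non isolated vertices, and $\mathcal{E}_G(1)=2^m\Gamma_G(1)$. We also have
\begin{equation}\label{eq:der}
Z_G(1)=1,\qquad Z_G'(1)=2\beta-\mathbb{E}\,\ep .
\end{equation}
For a cycle, $Z_G=1+D$, where
\begin{equation}\label{eq:D}
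D=N^2-1\quad\text{(orientable)},\qquad D=\frac{(N-1)(N+2)}{2}\quad\text{(locally orientable)}.
\end{equation}

\begin{lemma}\label{lem:basic}
The polynomial $Z_G$ is multiplicative over components and equals $1$ for a single vertex. It is unchanged by subdividing an edge or deleting a bridge.
\end{lemma}
\begin{proof}
The first sentence is clear. A subdivision changes neither $m-n$ nor the law of $f$. A uniform embedding of $G$ induces a uniform embedding of $G-e$. If $e$ is a bridge, putting it back merges two faces, so $m+f$ is unchanged.
\end{proof}

\subsection{Expansion over bridgeless subgraphs}
For a set $A$ of edges of $G$, we write $Z_A$ for the polynomial of the spanning subgraph with edge set $A$.

\begin{definition}
The {\bf weight} of a set $H$ of edges is
$$\wt{H}=\sum_{A\subseteq H}(-1)^{|H\setminus A|}Z_A .$$
By M\"obius inversion, $Z_A=\sum_{H\subseteq A}\wt{H}$.
\end{definition}

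\begin{lemma}\label{lem:weight}
The weights have the following properties.
\begin{itemize}
\item[(i)] If $H$ has a bridge, and in particular if it has a vertex of degree $1$, then $\wt{H}=0$.
\item[(ii)] If $H$ is a union of $j$ vertex disjoint cycles, then $\wt{H}=D^j$.
\item[(iii)] If $H\neq\emptyset$, then $\wt{H}$ vanishes at $N=1$.
\end{itemize}
\end{lemma}
\begin{proof}
A bridge $e$ of $H$ is a bridge of every subset of $H$ containing it. By Lemma \ref{lem:basic} the terms indexed by $A\setminus\{e\}$ and $A\cup\{e\}$ cancel, which gives (i). In (ii) the sum factors over the cycles. For one cycle, $Z_A=1$ on every proper subset and $Z_A=1+D$ on the cycle itself, so its factor is $D$. Finally, (iii) follows from $Z_A(1)=1$.
\end{proof}

\subsection{Chains of digons and reformulation of the problem}
To {\bf insert a digon} in an edge $e=uv$ is to replace $e$ by a path $u,u',v',v$ and to double the edge $u'v'$. We denote the result by $G*e$. The operation preserves planarity and connectedness, and the two new vertices have degree $3$. Put $a=1+D$ and
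$$b=\frac{N^2}{2}\quad\text{(orientable)},\qquad b=\frac{N^2+2N}{4}\quad\text{(locally orientable)}.$$

\begin{lemma}\label{lem:digon}
For every graph $G$ and every edge $e$,
\begin{equation}\label{eq:digon}
Z_{G*e}=b\,Z_G+(a-b)\,Z_{G-e}.
\end{equation}
\end{lemma}
\begin{proof}
In the orientable model the digon thickens to an annulus. The bands $uu'$ and $v'v$ are attached to the same boundary circle with probability $1/2$, independently of the rest of the embedding. In that case the faces pass through as they would along $e$, and the other circle is one additional face. Otherwise each face turns back at the digon, and the faces are those of $G-e$. Hence
$$\Phi_{G*e}=\tfrac{N}{2}\,\Phi_G+\tfrac12\,\Phi_{G-e}.$$

In the locally orientable model the digon thickens to an annulus with probability $1/2$, and the same discussion applies. Otherwise it is a M\"obius band. The two outer bands then cut its single boundary circle into two arcs, each running from one band to the other. The faces pass through and no face is added. Whenever the faces pass through, the resulting edge $e$ is twisted with probability $1/2$, because the twist of $uu'$ is uniform. Hence
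$$\Phi_{G*e}=\left(\tfrac{N}{4}+\tfrac12\right)\Phi_G+\tfrac14\,\Phi_{G-e}.$$
Multiplying either identity by $N^{m-n+1}$ gives Equation \ref{eq:digon}.
\end{proof}

For a family ${\bf k}=(k_e)$ of nonnegative integers, let $G({\bf k})$ be obtained by inserting $k_e$ digons in series in each edge $e$.

\begin{proposition}\label{prop:chain}
We have
\begin{equation}\label{eq:chain}
Z_{G({\bf k})}=\sum_{H}\wt{H}\prod_{e\in H}b^{k_e}\prod_{e\notin H}a^{k_e},
\end{equation}
where $H$ runs over the sets of edges of $G$.
\end{proposition}
\begin{proof}
First insert $k$ digons in a single edge $e$. We claim that the resulting polynomial is $b^kZ_G+(a^k-b^k)Z_{G-e}$. This is clear for $k=0$. To pass from $k$ to $k+1$, apply Equation \ref{eq:digon} to the last edge of the chain. Once this edge is deleted, the $k$ digons hang from $G-e$ by bridges, so the polynomial is $a^kZ_{G-e}$. The claim follows from
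$$b(a^k-b^k)+(a-b)a^k=a^{k+1}-b^{k+1}.$$
Applying the claim to each edge in turn gives
\begin{equation}\label{eq:perc}
Z_{G({\bf k})}=\sum_{A}Z_A\prod_{e\in A}b^{k_e}\prod_{e\notin A}(a^{k_e}-b^{k_e}).
\end{equation}
It remains to substitute $Z_A=\sum_{H\subseteq A}\wt{H}$ and to sum over $A$.
\end{proof}

\begin{example}
Insert a total of $k$ digons in a cycle. Only the empty set and the whole cycle have nonzero weight. In the orientable model we get $Z=N^{2k}\bigl(1+2^{-k}(N^2-1)\bigr)$. Since $\beta=k+1$, the average genus is $1-2^{-k}$.
\end{example}

\noindent{\bf Reformulation of the problem}\\
Let $K$ be a graph whose edges are divided into three classes $E_1,E_2,E_3$. We define $W_{i,j,l}(N)$ as the sum of $\wt{H}$ over the sets $H$ with $i$, $j$ and $l$ edges in the three classes. The next result gives access to these refined sums.

\begin{theorem}\label{thm:ref}
In each model, the following can be done in polynomial time with oracle calls on graphs of the form $K({\bf k})$.
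\begin{itemize}
\item[(i)] Given an oracle for $\mathbb{E}\,\ep$, compute all the numbers $W_{i,j,l}'(1)$.
\item[(ii)] Fix $N$, with $N^2$ rational in the orientable model and $N$ rational in the other. Assume $a\ne0$ and $b/a\notin\{0,1,-1\}$. Given an oracle for $Z_G(N)$, compute all the numbers $W_{i,j,l}(N)$.
\end{itemize}
\end{theorem}
\begin{proof}
Give the value $k_r$ to all the edges of $E_r$. Put $w=b/a$ and $t=\sum_rk_r|E_r|$. Equation \ref{eq:chain} becomes
\begin{equation}\label{eq:interp}
Z_{K({\bf k})}=a^t\sum_{i,j,l}W_{i,j,l}\,(w^{k_1})^i(w^{k_2})^j(w^{k_3})^l .
\end{equation}
Let $m$ be the number of edges of $K$ and let each $k_r$ run from $0$ to $m$. In (ii), the rational numbers $w^0,\ldots,w^m$ are distinct. We thus know a polynomial of degree at most $m$ in each of three variables on a grid of side $m+1$. Interpolation gives its coefficients, and all the graphs and numbers involved have polynomial size.

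For (i), differentiate Equation \ref{eq:interp} at $N=1$. We have $a(1)=1$ and $W_{0,0,0}=1$, while the other $W_{i,j,l}$ vanish at $N=1$ by Lemma \ref{lem:weight}. Therefore
$$Z_{K({\bf k})}'(1)-t\,a'(1)=\sum_{i,j,l}W_{i,j,l}'(1)\,w(1)^{k_1i+k_2j+k_3l}.$$
The oracle gives the left side through Equation \ref{eq:der}. Since $w(1)$ is $1/2$ or $3/4$, the same interpolation applies.
\end{proof}

\section{Extraction of systems of disjoint cycles}
We now choose $K$ so that $E_1$ is a perfect matching. The edges of $E_1$ are called {\bf long} and the others {\bf short}. A set of edges is {\bf alternating} if it is a vertex disjoint union of cycles along which long and short edges alternate.

\begin{lemma}\label{lem:alt}
If $i=j+l$, then $W_{i,j,l}=\sum_H D^{\,\mathrm{cyc}(H)}$. The sum runs over the alternating sets with $i$, $j$ and $l$ edges in the three classes, and $\mathrm{cyc}(H)$ is the number of cycles of $H$.
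\end{lemma}
\begin{proof}
Let $H$ have $i$ long edges, $i$ short edges and nonzero weight. By Lemma \ref{lem:weight}(i), each of the $2i$ distinct ends of its long edges meets one of its $i$ short edges. These short edges must then form a perfect matching of the $2i$ ends. Thus $H$ is alternating, and Lemma \ref{lem:weight}(ii) gives its weight.
\end{proof}

We apply the lemma to two graphs. First, let $L$ be a connected graph with $n$ vertices, each of degree $2$ or $3$. Replace every vertex of degree $d$ by a complete graph on $d$ vertices, one for each incident edge. Take the old edges as $E_1$, the new ones as $E_2$, and $E_3=\emptyset$. The resulting graph $K_L$ is connected and has degrees $2$ and $3$. It is planar if $L$ is.

\begin{lemma}\label{lem:factor}
For the graph $K_L$ we have
$$W_{n,n,0}=\sum_{F}D^{\,\mathrm{cyc}(F)},$$
where $F$ runs over the $2$-factors of $L$. In particular, $W_{n,n,0}'(1)$ is $D'(1)$ times the number of Hamiltonian cycles of $L$.
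\end{lemma}
\begin{proof}
The short edges of an alternating set form a matching, so there is at most one of them in each of the $n$ complete graphs. If there are $n$ in all, each vertex of $L$ meets exactly two of the chosen long edges. Conversely, a $2$-factor determines its short edges. The correspondence preserves the number of cycles. The last assertion follows from $D(1)=0$.
\end{proof}

Next, let $P$ be a connected plane graph with $n$ vertices and $m\geq1$ edges. Thicken its vertices to discs and its edges to rectangles. The boundaries of the discs and rectangles form a connected planar cubic graph $K^P$, whose vertices are the $4m$ corners of the rectangles. Let $E_1$ consist of the $2m$ arcs of the discs between consecutive rectangles. In each rectangle, put the two sides running along the edge in $E_2$ and the two sides glued to discs in $E_3$. We obtain the classical loop form of the Potts model \cite{BKW}.

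\begin{lemma}\label{lem:potts}
For the graph $K^P$ and $0\le j\le m$ we have
$$W_{2m,\,2j,\,2m-2j}=\sum_{|A|=j}D^{\,2c(A)+j-n},$$
where $A$ runs over sets of edges of $P$.
\end{lemma}
\begin{proof}
An alternating set containing all the long edges uses two opposite sides of each rectangle. Let $A$ be the set of edges of $P$ for which these sides belong to $E_2$. The cycles of the alternating set are then the boundary components of the thickened spanning subgraph with edge set $A$. This subgraph has Euler genus $0$, so their number is $2c(A)+|A|-n$.
\end{proof}

\section{Proof of the main theorems}
\subsection{Graphs with degrees two and three}

\begin{proposition}\label{prop:sub}
Consider connected graphs whose degrees are $2$ or $3$.
\begin{itemize}
\item[(i)] In both models, computing $\mathbb{E}\,\ep$ is $\sP$-hard for the planar graphs of this class.
\item[(ii)] For rational $x\notin\{0,1\}$, computing $\Gamma_G(x)$ is $\sP$-hard for this class. If $x\ne1/2$, the graphs can be taken planar.
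\end{itemize}
\end{proposition}
\begin{proof}
Let $L$ be a connected planar subcubic graph. If it has a vertex of degree less than $2$, it has no Hamiltonian cycle. Otherwise Theorem \ref{thm:ref}(i) and Lemma \ref{lem:factor} give its number of Hamiltonian cycles, because $D'(1)$ is $2$ or $3/2$. Thus (i) follows from Theorem \ref{thm:ham}.

For (ii), use the orientable model with $N^2=1/x$. By Equation \ref{eq:dict}, an oracle for $\Gamma_G(x)$ is an oracle for $Z_G(N)$. We have $a=1/x$ and $b/a=1/2$, so Theorem \ref{thm:ref}(ii) applies. The number $D=1/x-1$ is rational and differs from $0$ and $-1$.

If $x\ne1/2$, then $q=D^2\notin\{0,1,2\}$. Lemma \ref{lem:potts} and Equation \ref{eq:tutte} give
\begin{equation}\label{eq:final}
T_P(q+1,2)=\frac1q\sum_{j=0}^mD^{\,n-j}\,W_{2m,\,2j,\,2m-2j},
\end{equation}
which is hard to compute by Theorem \ref{thm:vert}.

If $x=1/2$, then $D=1$ and Lemma \ref{lem:factor} gives the number of $2$-factors of any connected cubic graph. Their complements are the perfect matchings, so Theorem \ref{thm:pm} applies.
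\end{proof}

\subsection{Three-connected cubic graphs}
The graphs of Proposition \ref{prop:sub} have many $2$-edge cuts. We remove these cuts by adding vertices, and then cancel the effect of the added vertices by a linear recurrence. This subsection uses the orientable model.

A {\bf tripod} is a graph with three dangling half edges, called {\bf legs} and numbered $1,2,3$. It is {\bf symmetric} if its automorphisms induce all the permutations of the legs. A rotation system of a tripod determines a permutation $\pi\in S_3$: the face walk entering through leg $i$ leaves through leg $\pi(i)$. The faces that meet no leg are {\bf inner}.

\begin{definition}
The {\bf signature} of a tripod $T$ is the row vector $p(T)=(p_1,p_2,p_3)$ defined as follows. Multiply $N^{\text{number of inner faces}}$ by the indicator that $\pi$ is, respectively, the identity, a transposition or a $3$-cycle, and take the mean over the rotation systems of $T$.
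\end{definition}

Substitute a tripod for a vertex of degree $3$ of some graph. The faces of the result are the inner faces, together with the closed walks obtained by using $\pi$ in place of the rotation at that vertex. For a symmetric tripod, conjugate permutations have the same total weight. Consequently, if a symmetric tripod $T$ is substituted for each of $s$ marked vertices of a fixed graph, then
\begin{equation}\label{eq:Q}
\Phi=Q(p(T)),
\end{equation}
where $Q$ is a homogeneous polynomial of degree $s$ with coefficients in $\mathbb{Q}[N]$ that does not depend on $T$.

We use two operations on symmetric tripods.
\begin{itemize}
\item To form $\Lambda(T)$, take a hexagon $u_1v_3u_2v_1u_3v_2$, attach leg $i$ of $T$ to $u_i$, and put the new leg $i$ at $v_i$.
\item To form $\widetilde\Lambda(T)$, attach leg $i$ of $T$ to a new vertex $u_i$, join $u_1,u_2,u_3$ to a fourth new vertex, and put the new leg $i$ at $u_i$.
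\end{itemize}
Both results are again symmetric.

\begin{lemma}\label{lem:transfer}
We have $p(\Lambda(T))=p(T)M$ and $p(\widetilde\Lambda(T))=p(T)\widetilde M$, where
$$M=\frac1{64}\begin{pmatrix}0&48&16N\\ 8&20N&32+4N^2\\ 4N&36+3N^2&20N+N^3\end{pmatrix},\qquad
\widetilde M=\frac18\begin{pmatrix}0&0&8\\0&6&2N\\1&3N&4\end{pmatrix}.$$
Moreover, $\det M=N(6-N^2)/512$ and $\det\widetilde M=-3/32$.
\end{lemma}
\begin{proof}
See Annex \ref{sec:ann}.
\end{proof}

Let $T_0$ consist of three vertices, each carrying one leg and nothing else, so that $p(T_0)=(1,0,0)$. Substituting $T_0$ for a vertex splits that vertex into three leaves. Put $T_k=\Lambda^k(T_0)$ and $\widetilde T_k=\widetilde\Lambda^k(T_0)$. For $k\ge1$, we delete the three leaves and suppress the resulting vertices of degree $2$. This does not change the signature. Then $T_1$ is a triangle and $\widetilde T_1$ is a single vertex.

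Substituting a $3$-connected cubic graph minus a vertex for a vertex of another such graph gives a $3$-connected cubic graph, which is planar if both are. Now $\Lambda(T)$ arises from the cube by substituting $T$ for a vertex and deleting the opposite vertex. Similarly, $\widetilde\Lambda(T)$ arises from $K_{3,3}$, using two vertices on the same side. By induction, substituting $T_k$ or $\widetilde T_k$ with $k\geq1$ preserves the class of $3$-connected cubic graphs, and substituting $T_k$ also preserves planarity.

\begin{lemma}\label{lem:aug}
Let $G$ be a connected graph with degrees $2$ and $3$. One can construct in polynomial time a $3$-connected cubic graph $\widehat G$ with $s$ marked vertices, planar if $G$ is planar, with the following property. Substituting $T_0$ for all the marked vertices gives a graph with face generating function $N^s\Phi_G$.
\end{lemma}
\begin{proof}
After subdividing edges, we may assume that $G$ is simple. Fix an orientable cellular embedding of $G$, in the sphere if possible. Every face has length at least $3$. Subdivide each edge twice, and assign one of the two new vertices to each side of the edge. Inside each face of length $\ell$, draw a cycle with $\ell$ marked vertices and join them, in order, to the $\ell$ new vertices assigned to that face. Call the joining edges {\bf rungs}. Finally, suppress the vertices of degree $2$. This gives a connected cubic graph $\widehat G$, cellularly embedded in the same surface.

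The faces of $\widehat G$ are the interiors of the new cycles and one face for each corner of $G$. We check that the dual graph is simple.
\begin{itemize}
\item The edges of a new cycle separate its interior from distinct corners.
\item Two corners at the same vertex of $G$ are separated by exactly one edge. For a vertex of degree $2$ this holds after its suppression.
\item For an edge $uv$ of $G$, its middle part and its two rungs separate three distinct pairs, each made of a corner at $u$ and a corner at $v$. No other edge separates such a pair, because $G$ is simple.
\end{itemize}
This accounts for all the edges. Each face walk crosses an edge cut an even number of times, so a nonempty cut is a nonempty subgraph of the dual with all degrees even. Since the dual is simple, the cut has at least three edges. Thus $\widehat G$ is $3$-connected.

Splitting the marked vertices turns the rungs into pendant edges, which do not affect the law of $f$. It turns the $s$ edges of the new cycles into separate components with one face each. What remains is homeomorphic to $G$.
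\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:avg} and \ref{thm:dich}]
The number $\Gamma_G(1)$ is a product of factorials. The number $\Gamma_G(0)$ counts planar rotation systems and is computable in polynomial time \cite{Ca}.

Let $G$ be as in Proposition \ref{prop:sub}. Let $G_k$ be obtained by substituting $T_k$ for every marked vertex of $\widehat G$. By Equation \ref{eq:Q} and Lemma \ref{lem:transfer},
$$\Phi_{G_k}=Q\bigl(p(T_0)M^k\bigr).$$
The map $R(p)\mapsto R(pM)$ is linear on the homogeneous polynomials of degree $s$ in three variables, a space of dimension $r=\binom{s+2}{2}$. Its characteristic polynomial $\sum_{k=0}^rc_k(N)z^k$ can be computed in polynomial time. Up to sign, its constant term $c_0$ is a power of $\det M$. The Cayley--Hamilton theorem and Lemma \ref{lem:aug} give
\begin{equation}\label{eq:rec}
c_0(N)\,N^s\,\Phi_G(N)=-\sum_{k=1}^rc_k(N)\,\Phi_{G_k}(N).
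\end{equation}
The graphs $G_1,\dots,G_r$ have polynomial size. They are $3$-connected and cubic, and they are planar if $G$ is.

Differentiate Equation \ref{eq:rec} at $N=1$. Every $\Phi$ takes the value $1$ there, and $c_0(1)\neq0$. The expected number of faces of $G$ is therefore determined by those of $G_1,\ldots,G_r$. Together with Proposition \ref{prop:sub}(i), this proves Theorem \ref{thm:avg}.

Now fix a rational $x\notin\{0,1\}$. Choose $N$ with $N^2=1/x$ and compute in the fixed field $\mathbb{Q}(N)$. If $x\neq1/6$, then $c_0(N)\ne0$, so Equation \ref{eq:rec} gives $\Gamma_G(x)$ from $\Gamma_{G_1}(x),\ldots,\Gamma_{G_r}(x)$. If $x=1/6$, we use $\widetilde T_k$ and the invertible matrix $\widetilde M$ instead, and only planarity is lost. Theorem \ref{thm:dich} follows from Proposition \ref{prop:sub}(ii).
\end{proof}

\section{Additional results}
The first two subsections prove Theorem \ref{thm:max} and use the orientable model. Both counting problems belong to $\sP$, since the maximum genus is computable in polynomial time \cite{FGM}.

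\subsection{Embeddings of maximum genus}
Let $P$ be a connected plane graph with $m$ edges. Expand each vertex into a tree so as to obtain a planar subcubic graph. Then insert one digon in each of the $m$ original edges, and call the result $P^*$.

\begin{proposition}
The proportion of rotation systems of $P^*$ that have maximum genus is $2^{-m}\,T_P(2,1)$.
\end{proposition}
\begin{proof}
Let $B$ be the set of edges of the trees. Since $b=a-b=N^2/2$, Equation \ref{eq:perc} reads
$$Z_{P^*}=\left(\frac{N^2}{2}\right)^m\sum_{A\subseteq E(P)}Z_{A\cup B}.$$
As $2\beta-\ep\geq\beta$, the constant term of $Z_{A\cup B}$ is $1$ if $A\cup B$ is acyclic and $0$ otherwise. The set $A\cup B$ is acyclic exactly when $A$ is acyclic in $P$. Hence the lowest term of $Z_{P^*}$ is $2^{-m}T_P(2,1)N^{2m}$. This term corresponds to the largest genus.
\end{proof}

\noindent Theorem \ref{thm:vert} at the point $(2,1)$ gives the planar case of Theorem \ref{thm:max}.

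\subsection{Unicellular embeddings}
Let $L$ be a connected bipartite cubic graph with $2\nu$ vertices. Subdivide each of its $3\nu$ edges by one marked vertex. Then add a tree whose leaves are the marked vertices and whose other vertices are new and have degree $3$. Call the resulting cubic graph $L^+$.

\begin{lemma}
The graph $L^+$ is $3$-connected.
\end{lemma}
\begin{proof}
Suppose that an edge cut has at most two edges. In a cubic graph at least three edges leave any nonempty induced forest, so both sides of the cut contain a cycle. Every cycle of $L^+$ contains a vertex of $L$ and a marked vertex. A bipartite cubic graph has no bridge, so the cut contains at least two edges of the subdivision of $L$. It also separates two marked vertices, so it contains an edge of the tree. This is a contradiction.
\end{proof}

For $k\geq 1$, let $L_k$ be the $3$-connected cubic graph obtained by substituting $\widetilde T_k$ for each marked vertex. By Lemma \ref{lem:transfer}, the signature of $\widetilde T_k$ at $N=0$ is $(\sigma_k,0,\tau_k)$, where
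$$(\sigma_1,\tau_1)=(0,1),\qquad \sigma_{k+1}=\frac{\tau_k}{8},\qquad\tau_{k+1}=\sigma_k+\frac{\tau_k}{2}.$$
For $S\subseteq E(L)$, let $L_S$ be obtained from $L^+$ by splitting into three leaves each marked vertex that does not lie on an edge of $S$. Let $u(S)$ be the probability that a random rotation system of $L_S$ has one face.

At least one face of $L_k$ is not inner, so the coefficients of the polynomial $Q$ in Equation \ref{eq:Q} are divisible by $N$. The coefficient of $N$ in $\Phi_{L_k}$ therefore depends only on the signature at $N=0$. The signatures $(1,0,0)$ and $(0,0,1)$ are those of a split vertex and of an ordinary vertex. Hence the probability that a rotation system of $L_k$ is unicellular is
\begin{equation}\label{eq:uni}
\tau_k^{3\nu}\sum_{S\subseteq E(L)}u(S)\,\rho_k^{\,3\nu-|S|},\qquad\text{where }\rho_k=\sigma_k/\tau_k .
\end{equation}
We have $\rho_1=0$ and $\rho_{k+1}=1/(8\rho_k+4)>0$. The recursion is injective and never returns to $0$, so the $\rho_k$ are distinct. An oracle for unicellular rotation systems, called on $L_1,\ldots,L_{3\nu+1}$, thus gives $\sum_{|S|=\nu}u(S)$ by interpolation in Equation \ref{eq:uni}.

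If $S$ leaves a vertex of $L$ uncovered, then $L_S$ is disconnected and $u(S)=0$. If $|S|=\nu$ and $S$ covers all the vertices, then $S$ is a perfect matching, $L_S$ is a tree and $u(S)=1$. The sum is therefore the number of perfect matchings of $L$. By Theorem \ref{thm:pm}, counting unicellular rotation systems is hard.

Finally, the number of unicellular rotation systems of a connected graph equals the number of those of maximum genus if that genus is $\beta/2$, and is zero otherwise. The condition can be tested in polynomial time \cite{FGM}. This completes the proof of Theorem \ref{thm:max}.

\subsection{Locally orientable embeddings}
\begin{proof}[Proof of Theorem \ref{thm:loc}]
The statement on the average Euler genus is part of Proposition \ref{prop:sub}(i).

We begin with the easy points. The value at $1$ was given after Equation \ref{eq:dict}. In a scheme of Euler genus $0$ the twisted edges form one of the $2^{n-c}$ edge cuts. Reversing the vertices on one side of this cut removes the twists, so $\mathcal{E}_G(0)=2^{n-c}\,\Gamma_G(0)$.

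For $y=-1/2$, fix a scheme and an edge $e$. The edge can be made untwisted, twisted or absent. These three choices give the three pairings of the four corners of its band. Exactly one of them agrees with the pairing made by the rest of the boundary, so the three face counts are $h,h,h+1$ in some order. We have $2(-2)^h+(-2)^{h+1}=0$, which is Penrose's binor identity. It gives $2\Phi_G(-2)+\Phi_{G-e}(-2)=0$, that is, $Z_G(-2)=Z_{G-e}(-2)$. Therefore $Z_G(-2)=1$, and Equation \ref{eq:dict} yields $\mathcal{E}_G(-1/2)=4^{-\beta}\mathcal{E}_G(1)$.

Now let $y\notin\{0,1,-1/2,-1\}$ be rational and put $N=1/y$. By Equation \ref{eq:D}, $D$ is rational and differs from $0$ and $-1$. It also differs from $1$, since $N^2+N-4$ has no rational root. Hence $q=D^2\notin\{0,1,2\}$. We have $a\neq0$ and
$$\frac ba=\frac{N+2}{2N+2},$$
which lies outside $\{0,1,-1\}$ unless $N=-4/3$. Apart from this value, Theorem \ref{thm:ref}(ii), Equation \ref{eq:final} and Theorem \ref{thm:vert} prove hardness.

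For $N=-4/3$, replace the digon by a digon with a second digon inserted in one of its parallel edges. Applying Equation \ref{eq:digon} twice shows that this new insertion satisfies the same equation with $a$ and $b$ replaced by
$$a_*=a-b+ab,\qquad b_*=b^2+a-b.$$
In particular, a copy hanging by bridges contributes the factor $a_*$. The proofs of Proposition \ref{prop:chain} and Theorem \ref{thm:ref}(ii) then apply to it without change. Here $a=2/9$ and $b=-2/9$, so $a_*=32/81$ and $b_*/a_*=5/4$. The graphs used are still planar and cubic, and we conclude as before.
\end{proof}

\section{Annex: the transfer matrices}\label{sec:ann}
\subsection{General considerations}
We prove Lemma \ref{lem:transfer}. The signature of $\Lambda(T)$ or $\widetilde\Lambda(T)$ is linear in the weights of the six permutations $\pi$ of $T$. By the symmetry of the two operations, conjugate permutations make the same contribution. The three rows of each matrix are thus obtained by taking for $T$, in turn:
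\begin{itemize}
\item[(1)] three leaves, which realize the identity;
\item[(2)] an edge joining two legs and a leaf on the third, which realize a transposition;
\item[(3)] a single vertex, which realizes a uniform $3$-cycle.
\end{itemize}
After leaves are deleted and vertices of degree $2$ are suppressed, each case is a small graph with legs. A leg attached to the interior of an edge lies on either side with probability $1/2$, independently of all other choices. The cycles of the new permutation correspond to the faces containing legs. Thus, if the embedding without its legs has $h$ faces and the legs occupy three, two or one of them, the contribution to the signature is respectively
$$(N^{h-3},0,0),\qquad(0,N^{h-2},0),\qquad(0,0,N^{h-1}).$$
For a cycle with three legs this gives $(0,3/4,N/4)$. We also use the {\bf theta graph}, made of three parallel edges. With probability $1/2$ it has one face. Otherwise it has three faces $f_{12},f_{13},f_{23}$, where $f_{ij}$ lies between edges $i$ and $j$.

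\subsection{The matrix $M$}
Case (1) is a cycle with three legs, which gives the first row.

Case (2) is a theta graph with one leg on edge $1$ and two legs on edge $2$. When there are three faces, the first leg lies in $f_{12}$ or $f_{13}$, and each of the others lies in $f_{12}$ or $f_{23}$. Among the eight placements, two occupy three faces, five occupy two faces and one occupies a single face. The second row is
$$\tfrac12(0,0,1)+\tfrac1{16}(2,5N,N^2).$$

Case (3) is $K_4$ with one leg on each edge of a triangle $\Delta$. Of the $16$ rotation systems of $K_4$, two are planar. Each of the four triangles is a face of two further systems, whose other face has length $9$. Each of the three $4$-cycles is a face of two systems, whose other face has length $8$. A triangle other than $\Delta$ shares one edge with $\Delta$, and a $4$-cycle shares two. The mean contributions are as follows.
\begin{center}
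\begin{tabular}{lcl}
type & number & mean contribution\\ \hline
planar & $2$ & $(N/2,\ 3N^2/8,\ N^3/8)$\\
nonplanar, $\Delta$ is a face & $2$ & $(0,\ 3/4,\ N/4)$\\
nonplanar, another triangle is a face & $6$ & $(0,\ 1/2,\ N/2)$\\
a $4$-cycle is a face & $6$ & $(0,\ 3/4,\ N/4)$
\end{tabular}
\end{center}
Their weighted average is $\frac1{64}(4N,\,36+3N^2,\,20N+N^3)$, the third row. Expanding along the first row, we find
$$\det(64M)=-48(32N-8N^3)+16N(288-56N^2)=512N(6-N^2).$$

\subsection{The matrix $\widetilde M$}
Case (1) is a single vertex, with signature $(0,0,1)$. Case (2) is a cycle with three legs. Case (3) is a theta graph with one leg on each edge. When it has three faces, two of the eight placements occupy all three and the other six occupy two. The third row is
$$\tfrac12(0,0,1)+\tfrac1{16}(2,6N,0).$$
Finally, $\det(8\widetilde M)=-48$. This proves Lemma \ref{lem:transfer}.

\begin{remark}
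Joining the three legs of a tripod to one new vertex gives $\Phi=Np_1+N^2p_2+\frac12(N+N^3)p_3$. Applied to the third rows of $M$ and $\widetilde M$, this recovers the known genus polynomials $2+54x+200x^2$ of the cube and $40x+24x^2$ of $K_{3,3}$.
\end{remark}

\end{document}
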